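# Flat partial connections are polar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis, Nigam and Olver introduced partial connections for non-free group actions. They integrated flat partial connections near orbits of locally constant type, and found a tangent slice at a singular orbit when the isotropy group is normal. We remove both restrictions. For any proper action, a partial connection is gauge equivalent to the horizontal distribution of a polar metric if and only if its curvature vanishes on the principal orbits and its parallel transport is continuous. Continuity is automatic when the horizontal projection is locally bounded. We also give necessary and sufficient conditions for a tangent slice with arbitrary isotropy. The main tool is a topological characterization of polar representations.

## 1. Introduction

Let a Lie group $G$ act smoothly and properly on a connected manifold $M$, with orbit map $\pi:M\to M/G$. Following [LNO], a *partial connection* is an invariant family $\Gamma$ of complements to the orbits,
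$$T_xM=\mathfrak g\cdot x\oplus\Gamma_x ,$$
which is the kernel of a smooth $\mathfrak g^*$-valued one-form $\mu$. The *mechanical connection* of an invariant Riemannian metric is $\Gamma_x=(\mathfrak g\cdot x)^\perp$.

The *layer* $M_d$ is the union of the $d$-dimensional orbits. Its components are submanifolds, and $\Gamma\cap TM_d$ is a smooth complement to the orbits in $M_d$. The top layer $M_{\rm reg}$ is open and dense. On it, the *curvature* $\Omega(X,Y)$ of horizontal vector fields is minus the vertical part of $[X,Y]$.

An isometric action is *polar* if it has a *section*, that is, a complete immersed submanifold that meets every orbit and is orthogonal to the orbits at all its points.

### Known results

* Lewis, Nigam and Olver show that a flat $\Gamma$ is tangent to a local cross-section through $m_0$ if the nearby isotropy groups are conjugate to $G_{m_0}$ [LNO, Corollary 2]. At singular points, their Theorem 3 gives a sufficient condition for involutivity of an enlargement $\Xi$ of $\Gamma$. It assumes that $\mu$ is "docile", together with a standing hypothesis that makes $\Xi$ smooth. Their Corollary 3 deduces a tangent slice when $G_{m_0}$ is normal and the curvature is tangent to the $G_{m_0}$-orbits.
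* Perlmutter and Rodríguez-Olmos [PR] prove an Ambrose–Singer theorem for actions with one orbit type.
* Boualem [Bo] and Heintze, Liu and Olmos [HLO] prove that the *mechanical* connection of a complete metric is flat on the principal orbits if and only if the action is polar.
* Grove and Ziller [GZ] construct polar manifolds from isotropy data; see also [Go]. The data are assumed to come locally from polar representations.
* Caramello and Töben [CT] treat *torus* actions whose slice representations are *assumed* polar. They show that a polar metric exists exactly when a blow-up of $M$ carries a smooth flat connection.

### New results

We do not assume that $\Gamma$ comes from a metric. We make no assumption on $G$, on the isotropy groups, or on the slice representations.

Fix an auxiliary complete invariant metric, and give $M/G$ the orbit distance. A curve $c$ is *horizontal* if it is Lipschitz and $\mu(\dot c)=0$ almost everywhere. We say that $\Gamma$ has *continuous transport* if the following holds.

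> **(T)** Let $c_n:[0,1]\to M$ be horizontal curves, each contained in one layer. Suppose that $c_n(0)$ converges, and that the paths $\pi c_n$ are uniformly Lipschitz and converge uniformly to a path in the image of one layer. Then a subsequence of $c_n$ converges uniformly to a horizontal curve.

Call $\Gamma$ *bounded* if the projections $T_xM\to\Gamma_x$ along the orbits have locally bounded norm. Mechanical connections are bounded, and every partial connection is bounded on $M_{\rm reg}$. Boundedness implies (T), by Lemma 1.

A *gauge transformation* is an equivariant homeomorphism of $M$ that preserves every orbit and restricts to a diffeomorphism of each layer. Partial connections $\Gamma,\Gamma'$ are *gauge equivalent* if such a map carries $\Gamma\cap TM_d$ to $\Gamma'\cap TM_d$ for all $d$.

**Theorem A.** *For any partial connection $\Gamma$, the following are equivalent.*

1. *The curvature of $\Gamma$ vanishes on the principal orbits, and $\Gamma$ has continuous transport.*
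2. *$\Gamma$ is gauge equivalent to the mechanical connection of a complete invariant metric for which the action is polar.*

*In particular, an action admits a bounded partial connection that is flat on the principal orbits if and only if it is polar for some invariant metric.*

The theorem is global, and it describes $\Gamma$ at all singular orbits. Section 8 shows that (T) cannot be omitted and that the gauge transformation cannot in general be a diffeomorphism.

For the next theorem, put $H=G_{m_0}$. Let $U=G\times_HB$ be a small tube about $G\cdot m_0$, where $B$ is a ball in the slice representation. A continuous equivariant retraction $q:U\to G\cdot m_0$ defines a slice $q^{-1}(m_0)$. We say that $\Gamma$ is *tangent* to this slice if $q$ is constant on every horizontal curve lying in one orbit-type stratum. For $x=[g,v]$, let $r_x:(0,1]\to U$ be the horizontal lift of $t\mapsto\pi[g,tv]$ with $r_x(1)=x$.

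**Theorem B.** *Suppose $\Gamma$ has continuous transport.*

1. *The limit $p(x)=\lim_{t\to0}r_x(t)$ exists and defines a continuous equivariant retraction. Put $S=p^{-1}(m_0)$ and fix a principal point $s\in S$.*
2. *$\Gamma$ is tangent to a slice of $U$ through $m_0$ if and only if $\operatorname{range}\Omega_x\subset\mathfrak h\cdot x$ for every $x$ joined to $s$ by a horizontal curve of principal points of $U$. The slice is then $S$.*
3. *If these conditions hold and $\Gamma$ is bounded, then $p$ is differentiable at every $x\in U$, and $\Gamma_x\subset\ker d_xp$.*

For normal $H$, the curvature condition is the one in [LNO, Corollary 3]. Proposition 7 complements Theorem B. In the setting of [LNO, Theorem 3], and without assuming (T), it replaces their sufficient condition by a necessary and sufficient one.

Call a continuous cross-section $\tau$ of an orbit map *admissible* if the isotropy group of $\tau(y)$ is locally constant on each orbit-type stratum.

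**Theorem C.** *An orthogonal representation of a compact connected Lie group is polar if and only if its orbit map has an admissible cross-section near the origin.*

The classification of polar representations enters only through Lemma 5, which is not used for Theorems B and C.

## 2. Preliminaries

"Stratum" means orbit-type stratum. We use the following standard facts [Br, PT, GZ].

**Lifts.** On a stratum $Y$ of type $K$, the distribution $\Gamma\cap TY$ comes from a connection on the principal $N(K)/K$-bundle $\{x\in Y:G_x=K\}\to Y/G$. Hence Lipschitz paths in $Y/G$ have unique horizontal lifts from any starting point, and isotropy is constant along these lifts.

**Principal orbits.** The principal stratum of $M/G$ is connected and dense. The interior points of a shortest path starting at a principal orbit are principal. A Lipschitz path in any stratum of $M/G$ is locally a limit of uniformly Lipschitz principal paths. Indeed, in a slice it is a path $b(t)$ of fixed vectors, and we may use $b(t)+v_n$ with $v_n\to0$ principal.

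**Polar representations.** Suppose $(H,V)$ is polar with connected orbits and section $\Sigma$. Then $V/H$ is a chamber $C\subset\Sigma$ of a finite reflection group $W$, the Weyl group. Isotropy is constant on each open face of $C$, and the orbit dimension drops on its boundary. Each mirror has a positive multiplicity, namely the drop in orbit dimension along it. The multiplicities of all mirrors add up to the dimension of a principal orbit. Representations of cohomogeneity at most two are polar.

**Codimension one.** A representation of a compact connected group has no stratum of codimension one in $V$ [Br, IV.3.12].

**Completeness.** If $g$ is an invariant metric and $\varphi$ is an invariant smooth function that is proper on $M/G$, then $g+d\varphi^2$ is complete. It has the same mechanical connection as $g$.

**Lemma 1.** *A bounded partial connection satisfies (T). Moreover, (T) implies:*

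> **(T₀)** *If horizontal curves $c_n$, each in one layer, project to paths in a compact subset of $M/G$ whose lengths tend to $0$, then $\operatorname{diam}c_n\to0$.*

*Proof.* The speed of $\pi c$ is the norm of the component of $\dot c$ normal to the orbit. If $c$ is horizontal, $\dot c$ is the projection of that component to $\Gamma$. So for bounded $\Gamma$ the curves in (T) are uniformly Lipschitz. A subsequence converges uniformly, with weakly convergent derivatives. Since $\mu$ is continuous and linear on fibres, the limit is horizontal.

For (T₀), pass to a subsequence, translate by elements of $G$, and reparametrize, so that (T) applies with a constant limit path. A horizontal curve inside an orbit is constant. ∎

**Lemma 2.** *Let $\sigma$ be an admissible cross-section near $y_0$. Put $z=\sigma(y_0)$, and let $\mathfrak m$ be a $G_z$-invariant complement of $\mathfrak g_z$. For $y$ near $y_0$, write uniquely*
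$$\sigma(y)=\exp\zeta(y)\cdot\tau(y),$$
*with $\zeta(y)\in\mathfrak m$ small and $\tau(y)$ in a given smooth slice at $z$. Then $G_{\sigma(y)}$ fixes $\zeta(y)$ and equals $G_{\tau(y)}$. In particular, $\tau$ is an admissible cross-section of the slice representation.*

*Proof.* Along the radial path from $y$ to $y_0$, the isotropy of $\sigma$ is constant before the endpoint. By continuity, $G_{\sigma(y)}\subset G_z$. The coordinates $(\zeta,\tau)$ are $G_z$-equivariant, so $G_{\sigma(y)}$ fixes both. Finally, the compact Lie groups $G_{\sigma(y)}\subset G_{\tau(y)}$ are conjugate, hence equal. ∎

## 3. Proof of Theorem C

A chamber in a section is an admissible cross-section. For the converse we prove a stronger statement, which allows disconnected groups.

**Proposition 3.** *Let a compact Lie group $H$ act orthogonally on $V$, with no stratum of codimension one in $V$. Let $\tau$ be an admissible cross-section over a ball about $0$, and let $K$ be its isotropy group over the principal stratum. Then:*

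1. *The orbits are connected and $V$ is polar.*
2. *Let $P_i$ be the isotropy group of $\tau$ along the $i$-th facet of the chamber $V/H$. For every reduced word $s_{i_1}\cdots s_{i_N}$ for the longest element of $W$, we have $H=KP_{i_1}\cdots P_{i_N}$.*

*Proof.* Write $P_y=H_{\tau(y)}$. By continuity, $K\subset P_y$ for all $y$.

We use induction on $\dim V$. The case $V=0$ is trivial. If $V^H\ne0$, restrict $\tau$ to $(V^H)^\perp$ and apply the induction hypothesis. So assume $V^H=0$. After rescaling, $\tau$ is defined on $X=S(V)/H$, where $S(V)$ is the unit sphere. Put $k=\dim V/H$.

If $k=1$, then $H$ is transitive on $S(V)$, which has positive dimension by hypothesis, and $P_1=H$. Both claims hold. Assume from now on that $k\ge2$.

**Step 1: the groups $P_y$, $y\in X$, generate a dense subgroup.** Let $H'$ be the closed subgroup they generate. The rule $h\tau(y)\mapsto hH'$ defines a continuous surjection $S(V)\to H/H'$. Hence $H/H'$ is connected.

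An orbit map $h\mapsto h\tau(y)$ is not onto $S(V)$, so it is null-homotopic. Therefore the projection $H\to H/H'$ is null-homotopic. By homotopy lifting, $\mathrm{id}_H$ is homotopic to a map into a coset of $H'$. The top $\mathbb Z_2$-homology of $H$ is nonzero, so $\dim H'=\dim H$. Thus $H'=H$.

This is a topological counterpart of the primitivity theorem for positively curved polar actions [FGT].

**Step 2: the orbits are connected.** By Lemma 2, the induction hypothesis applies to every slice representation of $S(V)$. In particular, each $P_y/K$ with $y\in X$ is connected. So $P_y\subset H^0K$, and Step 1 gives $H=H^0K$.

**Step 3: the case $k=2$.** Here $V$ is polar, $W$ is dihedral of some order $2l$, and $X$ is an interval. Let $P_\pm$ be the groups at its endpoints. We combine Münzner's Mayer–Vietoris argument [Mü] with Bott–Samelson cycles [BS].

Put $N=H/K$ and $n=\dim N$. Through $\tau$, the sphere $S(V)=S^{n+1}$ is the double mapping cylinder of the sphere bundles $\rho_\pm:N\to H/P_\pm$. Their fibre dimensions $m_\pm\ge1$ are the multiplicities, so
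$$n=m_++m_-+m_++\cdots\qquad(l\text{ terms}).$$

Use $\mathbb Z_2$-coefficients. By Mayer–Vietoris, $(\rho_{+*},\rho_{-*})$ is injective on $H_q(N)$ for $q<n$, and each $\rho_{\pm*}$ is surjective in every degree. The Gysin sequence then shows that the transfers
$$\rho_\pm^!:H_q(H/P_\pm)\to H_{q+m_\pm}(N)$$
are injective, and that $\rho_{\pm*}\rho^!_\pm=0$.

Let $a_0$ be the class of a point. Put $a_1=\rho_+^!\rho_{+*}a_0$, $a_2=\rho_-^!\rho_{-*}a_1$, and so on. Then $a_1\ne0$. Suppose $1\le j<l$ and $a_j\ne0$. This class has degree less than $n$ and is killed by the projection last used. So it is not killed by the other projection, and $a_{j+1}\ne0$. Thus $a_l$ is the fundamental class of the connected manifold $N$.

By naturality of the transfer, $a_l$ is carried by the subset $P_+P_-P_+\cdots/K$, with $l$ factors. That subset is therefore all of $N$. Interchanging the signs handles the other reduced word.

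**Step 4: the case $k\ge3$.** All slice representations of $S(V)$ are polar. By [LT, Theorems 1.1, 1.4 and their proof], $X$ is a Riemannian orbifold. A chart at $y$ is a ball in a section of the slice representation, with a smooth metric invariant under its Weyl group $W_y$. Geodesics orthogonal to the orbits project to orbifold geodesics [GL, §2.5].

Fix a principal $x\in S(V)$ and put $\Sigma=(\mathfrak h\cdot x)^\perp$. For a unit vector $v\in\Sigma\cap x^\perp$, set
$$\gamma_v(t)=\cos t\,x+\sin t\,v,\qquad 0\le t\le\pi .$$
This curve is principal except at finitely many times $0<t_1<\dots<t_r<\pi$. Let $y_j\in X$ be the orbit of $\gamma_v(t_j)$, and define the compact set
$$\Pi(v)=KP_{y_1}\cdots P_{y_r}\subset H .$$

*The set $\Pi(v)$ is locally constant in $v$.* Fix $j$ and lift the projected geodesic near $t_j$ to the chart at $y_j$. It passes through the origin. It is transverse to every mirror, because mirrors are totally geodesic and it lies in none of them. So for $v'$ near $v$, the lift of $\gamma_{v'}$ on a fixed short interval about $t_j$ runs from a chamber to the opposite chamber, crossing each mirror exactly once.

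When this lift passes through a face whose facets are indexed by $I$, its chamber changes by the longest element $w_I$ of the corresponding parabolic subgroup. The length of $w_I$ is the number of mirrors crossed at that moment. By induction, the isotropy group of $\tau$ on that face is the product of facet groups along a reduced word for $w_I$.

Concatenate these words. The result represents the longest element of $W_{y_j}$ and has one letter for each mirror, so it is reduced. By induction again, the corresponding product is $P_{y_j}$. Outside the short intervals, $\gamma_{v'}$ is principal. Hence $\Pi(v')=\Pi(v)$.

The vectors $v$ form a sphere of dimension $k-2\ge1$. So $\Pi(v)=\Pi$ is independent of $v$.

*We have $\Pi=H$.* Let $y\in X$ be non-principal. A shortest geodesic from $x$ to the orbit $y$ is an initial segment of some $\gamma_v$, and for this $v$ we have $y_1=y$. Hence $P_y\Pi=\Pi$. Also $K\Pi=\Pi$. Since $\Pi$ is compact, Step 1 gives $\Pi=H$.

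*The representation is polar.* For every $v$, multiplication maps the manifold $P_{y_1}\times_K\cdots\times_KP_{y_r}/K$ smoothly onto $H/K$. Thus
$$\dim\mathfrak h\cdot x\le\sum_j\dim P_{y_j}/K. \tag{1}$$
Since $x$ is principal, $H_x$ fixes $v$. So $A(\xi x)=\xi v$ defines a linear map $A:\mathfrak h\cdot x\to V$. The subspace $E_j=\mathfrak h_{\gamma_v(t_j)}\cdot x$ has dimension $\dim P_{y_j}/K$, and $A$ acts on it as the scalar $-\cot t_j$. These scalars are distinct, so the $E_j$ are independent. By (1), they span $\mathfrak h\cdot x$. Therefore $\mathfrak h\cdot v\subset\mathfrak h\cdot x=\Sigma^\perp$.

This holds for all $v$, so $\Sigma$ is orthogonal to the orbits at all its points. As a normal space to an orbit, it meets every orbit. Hence $\Sigma$ is a section. This last argument follows Di Scala and Olmos [DO].

*Claim 2.* Induction at the faces of codimension two shows that the sets $P_i$ satisfy the braid relations of $W$. By the Matsumoto–Tits theorem, any two reduced words for the same element are related by braid moves. So all reduced words for the longest element give the same product. A generic $\gamma_v$ in $\Sigma$ exhibits $\Pi=H$ as one such product. ∎

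## 4. Flat connections give admissible cross-sections

For a tube $U=G\times_HB$, let $\tilde U=G\times_{H^0}B$. This is a finite equivariant cover of $U$. Both $\Gamma$ and property (T) pull back to it.

**Proposition 4.** *Assume condition 1 of Theorem A. Then $\tilde U\to B/H^0$ has an admissible cross-section $\sigma$ that is smooth and horizontal on each stratum. Consequently, every slice representation of $M$ is polar.*

*Proof.* By density, $\Gamma$ is involutive at all regular points. Let $B'\subset B$ be the set of $H^0$-principal points. We first show that the flat connection over $B'/H^0$ has trivial holonomy.

The orbits of $H^0$ are connected, so $\pi_1(B')\to\pi_1(B'/H^0)$ is onto. The other strata of $B$ have codimension at least two. By transversality, $\pi_1(B')$ is normally generated by small meridians of the strata of codimension two. Let $z$ lie on such a stratum.

If the identity component of its isotropy group acts nontrivially on the normal plane, then a meridian lies in one orbit. It projects to a constant loop.

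Otherwise $z$ is regular. The leaf of $\Gamma$ through $z$ is then transverse to the stratum, so it contains a meridian. This meridian is a closed horizontal curve.

In both cases the holonomy is trivial. So there is a horizontal cross-section $\sigma$ over $B'/H^0$.

Let $y_n,y_n'$ be principal points with the same limit in $B/H^0$. Shortest paths between them are principal, and $\sigma$ lifts these paths horizontally. By (T₀), the distance from $\sigma(y_n)$ to $\sigma(y_n')$ tends to $0$. Hence $\sigma$ extends continuously to $B/H^0$.

Let $\gamma$ be a short smooth path in a stratum. Approximate it by uniformly Lipschitz principal paths $\gamma_n$. Then $\sigma\gamma_n\to\sigma\gamma$, so $\sigma\gamma$ is horizontal by (T). Thus on each stratum $\sigma$ is given by horizontal lifting. In particular it is smooth there, with locally constant isotropy.

By Lemma 2 and Theorem C, the slice representation of $H^0$ is polar. Hence so is that of $H$. ∎

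## 5. Straightening cross-sections of a polar representation

In this section $H$ is compact and connected, and $V$ is polar with $V^H=0$. Let $\Sigma$ be a section and $K$ its pointwise stabilizer.

Decompose $V=\bigoplus V_j$ into irreducible summands. By [Da, Theorem 4], $\Sigma=\bigoplus\Sigma_j$ with $\Sigma_j$ a section of $V_j$, and every orbit is a product of orbits in the $V_j$. Moreover, the identity component $H_j$ of the pointwise stabilizer of $\bigoplus_{i\ne j}\Sigma_i$ has the same orbits in $V_j$ as $H$. The chamber splits as $C=\prod C_j$.

**Lemma 5.** *Each $V_j$ is of one of the following types.*

* **(I)** *$\dim\Sigma_j=1$, and for $0\neq u\in V_j$ the fixed space of $H_u$ in $V_j$ is $\operatorname{End}_H(V_j)\,u$.*
* **(II)** *$\dim\Sigma_j\ge2$ and $V_j^K=\Sigma_j$.*
* **(III)** *$\dim\Sigma_j=n\ge2$, and $H$ acts complex linearly on $V_j$. There is an orthonormal basis $e_1,\dots,e_n$ of $\Sigma_j$ in which the Weyl group is the group of signed permutations, and $V_j^K=\bigoplus\mathbb Ce_a$. The vector $\sum z_ae_a$ lies in the orbit of $\sum|z_a|e_a$. For any real $\theta_a$, the real span of the vectors $e^{i\theta_a}e_a$ is a section.*

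*Proof.* If $\dim\Sigma_j=1$, use the list of connected groups transitive on spheres. Both spaces in (I) have dimension $4$ for $Sp(m)$. They have dimension $2$ for $U(m)$, $Sp(m)U(1)$, and $SU(m)$ with $m\ge3$. They have dimension $1$ in the remaining cases.

Suppose $\dim\Sigma_j\ge2$. By [Da, EH], the images of $H$ and $H_j$ in $SO(V_j)$ lie in the connected isotropy group of an irreducible symmetric space, and have the same orbits as that group.

For the full isotropy group, the fixed space of the principal isotropy group is $\Sigma_j$ in the non-Hermitian case and $\Sigma_j\oplus i\Sigma_j$ in the Hermitian case [Od, Theorem 2.6]. The other assertions of (III) follow from the polydisc theorem and the fact that the restricted root system of a Hermitian space is $C_n$ or $BC_n$.

The proper connected subgroups with the same orbits are listed in [EH]. They give the same fixed space, as the following subgroups of their principal isotropy groups show.

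| Group and module | Subgroup of the principal isotropy group | Fixed space |
|---|---|---|
| $SU(p)\times SU(q)$ on $\mathbb C^p\otimes\mathbb C^q$, $2\le p<q$ | $\{(t,t^{-1}\oplus1):t\text{ diagonal}\}$ | $\mathbb C^p$ |
| $SU(2n+1)$ on $\Lambda^2\mathbb C^{2n+1}$ | $SU(2)^n$ | $\mathbb C^n$ |
| $Spin(10)$ on $\mathbb C^{16}$ | $SU(4)\subset SU(5)$ | $\mathbb C^2$ |
| $SO(2)\times G_2$ on $\mathbb R^2\otimes\mathbb R^7$ | $SU(2)\cdot\mathbb Z_2$ | $\mathbb C^2$ |
| $SO(2)\times Spin(7)$ on $\mathbb R^2\otimes\mathbb R^8$ | $SU(3)$ | $\mathbb C^2$ |
| $SO(3)\times Spin(7)$ on $\mathbb R^3\otimes\mathbb R^8$ | $SU(2)\cdot\mathbb Z_2^2$ | $\mathbb R^3$ |

The finite factors act by diagonal sign changes on the first tensor factor. Only the last case is non-Hermitian.

Finally, $K$ lies between the principal isotropy groups of $H_j$ and of $H$ on $V_j$. These have the same fixed space, which therefore equals $V_j^K$. ∎

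Put $C'=\{y\in C:|y|<2\}$, and let $D$ be a ball of parameters. An *admissible family* is a continuous map $(b,y)\mapsto\tau_b(y)$ from $D\times C'$ to $V$ with two properties. Each $\tau_b$ is a cross-section of the orbit map. For each open face $F$ of $C'$, the map is smooth on $D\times F$ and has constant isotropy group $P_F$ there. A cross-section is *linear* if it parametrizes a chamber of a section.

**Lemma 6.** *An admissible family $\tau_b$ has a homotopy $\tau_{b,s}$, $0\le s\le1$, through admissible families with the same groups $P_F$. The homotopy is smooth on each $D\times[0,1]\times F$ and has these properties.*

1. *$\tau_{b,1}=\tau_b$, and $\tau_{b,0}=A_b\lambda$. Here $\lambda$ is linear and $A_b$ is a smooth family of $H$-equivariant linear isometries.*
2. *If $\tau_b$ is linear, then $\tau_{b,s}=\tau_b$ for all $s$.*
3. *For each $b$, the homotopy depends only on $\tau_b$ and on $\delta(b)$, where $\delta$ is any sufficiently small positive smooth function. It is natural under isometric isomorphisms of pairs $(H,V)$.*

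*Proof.* Take $\Sigma$ through a principal point of the family, so that the family takes values in $V^K$. We deform each component $\tau^j$ within its orbit, keeping it fixed by $P_F$ over each face $F$. This suffices. Orbits are products, so the deformed point stays in its orbit. Its isotropy group contains $P_F$ and is conjugate to $P_F$, hence equals $P_F$.

**Type (II).** Here $\tau^j_b(y)$ lies in the finite Weyl orbit of the $j$-th component of $y$. By continuity, $\tau_b^j$ is already linear and independent of $b$. Leave it unchanged.

**Type (III).** Write $C_j=\{y_1\ge\dots\ge y_n\ge0\}$. The moduli of the coordinates of $\tau_b^j(y)$ are a permutation of the $y_a$. This permutation is constant on the open chamber. After renumbering the $e_a$, we therefore have
$$\tau^j_b(y)=\sum_a y_a\,e^{i\theta_a(b,y)}e_a .$$
Each $\theta_a$ is a continuous real function on the convex set $\{y_a>0\}\subset D\times C'$, smooth on faces.

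We claim:
$$\theta_a-\theta_{a+1}\ \text{ is constant on }\ \{y_a=y_{a+1}>0\}. \tag{2}$$
Let $F$ be the open facet $y_a=y_{a+1}$, and fix a point of $D\times F$. The reflection in the corresponding mirror is induced by an element of $P_F$. With the phases taken at the fixed point, this element interchanges $e^{i\theta_a}e_a$ and $e^{i\theta_{a+1}}e_{a+1}$ and fixes the other basis vectors. It is complex linear, and it fixes $\tau^j_b(y)$ throughout $D\times F$. Hence $e^{i(\theta_a-\theta_{a+1})}$ is constant on $D\times F$. Continuity gives (2).

Let $\omega=(1,\dots,1)/\sqrt n\in C_j\subset C$. Define the homotopy by replacing $\theta_a(b,y)$ with
$$s\,\theta_a(b,y)+(1-s)\,\theta_a(b,\omega).$$

Let $y$ lie in any open face $F$. Let $I$ be a maximal block of indices on which the $y_a$ are equal and positive. The group $P_F$ fixes $\tau_b^j(y)$, so it fixes the face of a linear chamber containing that point. Hence it fixes $\sum_{a\in I}e^{i\theta_a(b,y)}e_a$. By (2), the homotopy multiplies this vector by a complex scalar. So $P_F$ fixes the deformed point.

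At $s=0$ the component is linear in $y$. By (2), it depends on $b$ only through a smooth unit complex scalar.

**Type (I).** Let $\omega$ be the unit vector of $C_j$ and $y_1$ the coordinate on $C_j$. Write $\tau_b^j(y)=y_1u(b,y)$, where $u$ is a unit vector defined for $y_1>0$. Choose $\delta(b)<1$ so small that
$$u\bigl(b,ty+(1-t)\omega\bigr)\ne-u(b,\omega)\qquad\text{for } y\in C',\ 0\le t\le\delta(b).$$

Fix smooth functions $\alpha,\beta:[0,1]\to[0,1]$ with $\alpha(0)=0$, $\alpha=1$ on $[\frac12,1]$, $\beta=0$ on $[0,\frac12]$, and $\beta(1)=1$. Put $t=\delta(b)+(1-\delta(b))\beta(s)$. Replace $u(b,y)$ by the normalization of the nonzero vector
$$\alpha(s)\,u\bigl(b,ty+(1-t)\omega\bigr)+(1-\alpha(s))\,u(b,\omega).$$

If $y\in F$ and $y_1>0$, then $\omega\in\bar F$ and $ty+(1-t)\omega\in F$. So this vector is smooth in $(b,s,y)$ and is fixed by $P_F$. Where $y_1=0$, the component remains zero.

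At $s=0$ we obtain $y_1u(b,\omega)$. The isotropy group of $u(b,\omega)=\tau_b(\omega)$ is independent of $b$. By (I), $u(b,\omega)=A^j_b\,u(b_0,\omega)$ for a fixed $b_0$ and a unique element $A_b^j$ of the division algebra $\operatorname{End}_H(V_j)$. This element is an isometry and depends smoothly on $b$.

This proves property 1. If $\tau_b$ is linear, then $\theta_a$ and $u$ are independent of $y$, which gives property 2. The formulas do not depend on the sign of the complex structure, on the unit vectors chosen in the lines $\mathbb Ce_a$, or on the lifts $\theta_a$. This gives property 3. ∎

## 6. Proof of Theorem A

**2 implies 1.** The mechanical connection of a polar action is bounded and is flat on the principal orbits. Gauge equivalence preserves both this flatness and (T).

**1 implies 2.** By Proposition 4, all slice representations are polar. In each cover $\tilde U$, the components of the strata are therefore the components of the layers.

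Let $\mathcal F$ be a smooth invariant foliation of $M_{\rm reg}$ complementary to the orbits. A *plaque* of $\mathcal F$ over a tube $U$ is an admissible cross-section of $\tilde U$, smooth on each stratum, whose principal part is a leaf of the lifted foliation. Call $\mathcal F$ *extendable* if every orbit has a tube with a plaque. The foliation tangent to $\Gamma$ is extendable, by Proposition 4.

Gauge transformations preserve extendability. Indeed, an equivariant cover of $G\times_HB$ is determined by its restriction to the central orbit, because $B$ is simply connected. So a gauge transformation lifts to $\tilde U$, and the lift carries plaques to plaques.

We prove the following statement by induction on $d$.

> *After a gauge transformation, there is an invariant metric for which $\mathcal F$ is orthogonal to the orbits on an invariant neighbourhood of $M_{\le d}=\bigcup_{e\le d}M_e$.*

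Orthogonality is a linear condition on the metric. So local invariant metrics with this property can be glued by an invariant partition of unity, as in [CT].

Assume that an invariant metric $g$ works on an invariant neighbourhood $O$ of the closed set $M_{<d}$. Put $Y=M_d$. If $Y=M_{\rm reg}$, choose an invariant metric on $Y$ making $\mathcal F$ orthogonal to the orbits, and glue. Otherwise we modify $\mathcal F$ near $Y$.

**Coordinates.** For a small invariant smooth function $\varepsilon>0$ on $Y$, the map $v\mapsto\exp_g(\varepsilon v)$ identifies
$$N=\{v\in\nu Y:|v|<2\}$$
with a neighbourhood of $Y$. Choose an invariant neighbourhood $O'$ of $M_{<d}$ whose closure lies in $O$. Take $\varepsilon$ so small that every fibre of $N$ meeting $O'$ lies in $O$, and that $\{|v|\le\frac32\}$ is closed in $M\setminus M_{<d}$. Fix also an invariant bundle metric on $M\times\mathfrak g$, and let $\mathfrak m_x$ be the orthogonal complement of $\mathfrak g_x$.

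Take a plaque $\sigma$ over a tube centred on $Y$. Let $D$ be a small ball in its lowest stratum, and let $H$ now denote the connected isotropy group along $D$ in the cover. Trivialize $\nu Y$ over $D$, isometrically and $H$-equivariantly. This gives a chart for $N$ of the form
$$G\times_H\bigl(D\times\{v\in V:|v|<2\}\bigr),$$
which maps to $N$ by a local diffeomorphism. Here $V$ is polar, $V^H=0$, and the orbit space is $D\times C'$.

Use a locally finite family of such tubes, and decrease $\varepsilon$. Then in every chart $\sigma$ is defined on all of $D\times C'$ and has the form
$$\sigma(b,y)=\exp\zeta(b,y)\cdot[e,b,\tau_b(y)],\qquad \zeta(b,y)\in\mathfrak m_b\text{ small}.$$
By Lemma 2, $\tau_b$ is an admissible family with the same isotropy groups as $\sigma$, and these groups fix $\zeta$.

**The modification.** Choose a smooth $\chi:[0,2)\to[0,1]$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,2)$. Apply Lemma 6, using one sufficiently small invariant function $\delta$ on $Y$ for all charts. Put
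$$\sigma'(b,y)=\exp\bigl(\chi(|y|)\zeta(b,y)\bigr)\cdot[e,b,\tau_{b,\chi(|y|)}(y)].$$
This is a continuous cross-section, smooth on each stratum, with the same isotropy groups as $\sigma$. Hence
$$f(a\cdot\sigma(b,y))=a\cdot\sigma'(b,y),\qquad a\in G,$$
defines an equivariant bijection of the chart. The maps $(a,b,y)\mapsto a\sigma(b,y)$ and $(a,b,y)\mapsto a\sigma'(b,y)$ are proper surjections, so $f$ is a homeomorphism. It is a diffeomorphism on each stratum $G/P_F\times D\times F$.

Changes of chart, including deck transformations, are equivariant isometric bundle maps. They take a plaque locally to a $G$-translate of any other plaque, because plaques are closures of leaves of an invariant foliation. By property 3 of Lemma 6, our construction commutes with these changes and with $G$-translations. So the local maps $f$, and their inverses, descend to a gauge transformation of $N$. It is the identity where $|v|\ge1$.

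**The map $f$ is the identity on $O'\cap N$.** Suppose the fibre over $b$ lies in $O$, and let $y$ be principal. The radial geodesic $t\mapsto t\sigma(b,y)$ is normal to $Y$. It is therefore orthogonal to all the orbits it meets, and so it is tangent to $\mathcal F$ for $t>0$. By uniqueness of horizontal lifts,
$$\sigma(b,ty)=t\,\sigma(b,y)\qquad(0<t\le1).$$
Letting $t\to0$ shows that $\sigma(b,y)$ lies in the fibre over $b$. Hence $\zeta(b,y)=0$ and $\tau_b$ is homogeneous.

The principal part of the image of $\tau_b$ is thus a cone that is $g$-orthogonal to the $H$-orbits. Rescaling towards the origin shows that it is orthogonal to them in the Euclidean metric as well. It therefore lies in a section, so $\tau_b$ is linear. By property 2 of Lemma 6, $\sigma'(b,\cdot)=\sigma(b,\cdot)$.

It follows that $f$ extends by the identity to a gauge transformation of $M$, and that $g$ still works for $f(\mathcal F)$ on $O'$.

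**A metric near $Y$.** For $|y|<\frac12$ we have $\sigma'(b,y)=[e,b,A_b\lambda(y)]$. Change the trivialization by $A_b$. The leaves of $f(\mathcal F)$ then become the $G$-translates of $D\times(\text{an open linear chamber})$.

Give $G$ a left-invariant metric that is also right $H$-invariant, and give $D\times V$ the Euclidean metric. For the quotient metric on $G\times_H(D\times V)$, these leaves are orthogonal to the orbits. Near any given orbit in $Y$, average this metric over the finite deck group. It then descends to $M$ and still has this property. Gluing these local metrics with $g|_{O'}$ completes the induction step.

**Conclusion.** After finitely many steps we have a gauge transformation $\Phi$ and an invariant metric whose mechanical connection $\Gamma'$ equals $\Phi_*\Gamma$ on $M_{\rm reg}$. Make the metric complete as in Section 2. Since $\Gamma'$ is integrable on the principal orbits, the action is polar by [Bo, HLO].

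Proposition 4 applies to both $\Gamma$ and $\Gamma'$. So the strata of their plaques, and the translates of these strata, are integral manifolds of $\Gamma\cap TM_d$ and $\Gamma'\cap TM_d$ respectively. Since $\Phi$ carries plaques to plaques, it is a gauge equivalence on every layer.

The last assertion of the theorem follows from Lemma 1. ∎

## 7. Slices

### Proof of Theorem B

**Part 1.** By (T₀), the diameter of $r_x((0,t])$ tends to $0$ as $t\to0$, uniformly in $x$. So $r_x(t)$ converges uniformly to a point $p(x)\in G\cdot m_0$. For fixed $t>0$, the map $x\mapsto r_x(t)$ is continuous, by (T) and uniqueness of lifts. Hence $p$ is continuous. It is equivariant and fixes $G\cdot m_0$ pointwise.

**Part 2, necessity.** Suppose $\Gamma$ is tangent to $q^{-1}(m_0)$. Then $q(x)=q(r_x(t))\to p(x)$, so $q=p$.

Over a small ball in the principal stratum of $U/G$, horizontal lifts of rays give a smooth cross-section on which $p$ is constant. By equivariance, $p$ is a smooth submersion on the principal stratum. Horizontal vector fields are tangent to its fibres, and so are their brackets. At a principal point $x\in S$, the vertical vectors in $\ker d_xp$ form $\mathfrak h\cdot x$. Hence $\operatorname{range}\Omega_x\subset\mathfrak h\cdot x$. Every point joined to $s$ as in the statement lies in $S$.

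**Part 2, sufficiency.** Put $K=G_s\subset H$. By the Ambrose–Singer theorem [AS], the Lie algebra of the restricted holonomy group at $s$ is spanned by the curvature values at the points horizontally joined to $s$. By hypothesis, this group therefore lies in $(H\cap N(K))/K$.

Let $a:[0,1]\to U$ be a horizontal curve of principal points with $a(0)=s$. Write $\pi a(u)=\pi[e,v(u)]$ with $v$ Lipschitz. For $t>0$, let $a_t$ be the horizontal lift of $u\mapsto\pi[e,tv(u)]$ starting at $r_s(t)$.

Consider two horizontal curves from $s$. The first follows $a$ and then $r_{a(1)}$ down to time $t$. The second follows $r_s$ down to time $t$ and then $a_t$. Their projections are homotopic with fixed endpoints in the principal stratum, through the rectangle $(u,t')\mapsto\pi[e,t'v(u)]$. Hence
$$r_{a(1)}(t)=h_t\,a_t(1)\qquad\text{for some }h_t\in H .$$

As $t\to0$, we have $r_s(t)\to m_0$, and the length of $\pi a_t$ tends to $0$. By (T₀), $a_t(1)\to m_0$. Since $h_t$ is an isometry fixing $m_0$, we get $p(a(1))=m_0$.

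The translates of the points joined to $s$ cover the principal stratum of $U$. So $p$ is constant on every horizontal curve of principal points. A horizontal curve in another stratum is locally a limit of such curves, by the approximation in Section 2, property (T), and uniqueness of lifts. By continuity, $p$ is constant on it too.

**Part 3.** Fix $x\in U$ and choose a smooth slice at $x$ tangent to $\Gamma_x$. Use coordinates $(\zeta,v)\mapsto\exp\zeta\cdot v$ as in Lemma 2. At $x$, the forms $\mu$ and $d\zeta$ have the same kernel. So for some linear map $L$, the smooth form $L\mu-d\zeta$ vanishes at $x$.

Consider the radial horizontal curve from $(0,v)$ to $G\cdot x$. By boundedness, it has length $O(|v|)$. Along it $\mu=0$, so $\zeta$ changes by $O(|v|^2)$. Since $p$ is constant on this curve,
$$p(0,v)=p(x)+O(|v|^2).$$
Now $p(\zeta,v)=\exp\zeta\cdot p(0,v)$. Hence $p$ is differentiable at $x$, and $d_xp$ vanishes on $\Gamma_x$. ∎

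### The exact involutivity criterion

Let $H=G_{m_0}$. An *adaptor* [LNO] is a smooth map $\phi$ from an $H$-invariant neighbourhood of $m_0$ to $G$ such that
$$\phi(hx)=h\phi(x)h^{-1},\qquad \phi(m_0)\in H,\qquad \mathfrak g_x\subset\operatorname{Ad}_{\phi(x)}\mathfrak h .$$
For $\eta\in\mathfrak h$, put $Z_\eta(x)=(\operatorname{Ad}_{\phi(x)}\eta)\cdot x$. Let $\Xi=\Gamma+\{Z_\eta:\eta\in\mathfrak h\}$ and $\vartheta=\phi^{-1}d\phi$. As in [LNO], assume that $\Xi$ is a smooth distribution.

Theorem 3 of [LNO] says that $\Xi$ is involutive if $\mu$ is docile, $\operatorname{range}\Omega\subset\Xi$, and $[\vartheta(\Xi),\mathfrak h]\subset\mathfrak h$. These hypotheses imply the conditions below.

**Proposition 7.** *$\Xi$ is involutive if and only if, at all principal points and for all $\xi,\eta\in\mathfrak h$,*
$$\operatorname{range}\Omega\subset\Xi,\qquad[\vartheta(\Gamma),\mathfrak h]\subset\mathfrak h,\qquad[\vartheta(Z_\xi),\eta]-[\vartheta(Z_\eta),\xi]\in\mathfrak h .$$
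*In that case a neighbourhood of $m_0$ in its leaf is a smooth slice tangent to $\Gamma$, whether or not $H$ is normal.*

*Proof.* The Frobenius tensor of $\Xi$ is continuous, so it suffices to test it at principal points. There $\Xi$ is spanned by horizontal fields $X$ and the fields $Z_\eta$. Since $\Gamma$ is invariant, we have, modulo $\Gamma$,
$$[X,X']\equiv-\Omega(X,X'),\qquad [X,Z_\eta]\equiv\bigl(\operatorname{Ad}_\phi[\vartheta(X),\eta]\bigr)\cdot x,$$
$$[Z_\xi,Z_\eta]\equiv\operatorname{Ad}_\phi\bigl([\vartheta(Z_\xi),\eta]-[\vartheta(Z_\eta),\xi]-[\xi,\eta]\bigr)\cdot x .$$
Because $\mathfrak g_x\subset\operatorname{Ad}_\phi\mathfrak h$, a vector $(\operatorname{Ad}_\phi\zeta)\cdot x$ lies in $\Xi$ exactly when $\zeta\in\mathfrak h$. This proves the equivalence.

The distribution $\Xi$ is $H$-invariant, and $\Xi_{m_0}=\Gamma_{m_0}$. A small ball about $m_0$ in its leaf is thus $H$-invariant and complementary to the orbit at $m_0$. Hence it is a slice. ∎

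## 8. Sharpness

**Continuous transport cannot be omitted from Theorems A and B.** Let $S^1\times\mathbb R$ act on $\mathbb C\times\mathbb R$ by rotation and translation. In cylindrical coordinates, put
$$\mu=(r^6d\theta-r\,dr,\ \ dz-r^4d\theta).$$
This form is polynomial and invariant, and its kernel is a partial connection. It is flat off the axis, because $\Gamma$ has rank one there. On the axis $d\mu=0$, so $\mu$ is docile and its curvature in the sense of [LNO] vanishes everywhere.

Horizontal curves off the axis satisfy $z=\log r+\text{const}$. They escape to infinity as $r\to0$. So $\Gamma$ is tangent to no slice through the axis, and it is not gauge equivalent to any mechanical connection.

**The gauge transformation cannot be required to be a diffeomorphism.** For $S^1$ acting on $\mathbb C$, the kernel of $r^2d\theta-r\,dr$ is bounded and flat off the origin. Its horizontal curves are logarithmic spirals. No $C^1$ diffeomorphism carries these to geodesics issuing from the origin.

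**The isotropy condition cannot be omitted from Theorem C.** For $n\ge3$, the representation of $SO(n)$ on $\mathbb R^n\oplus\mathbb R^n$ is not polar. Its orbit map nevertheless has a continuous cross-section, given by the positive semidefinite square root of the Gram matrix.
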